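\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.\quad}

\begin{document}

\title{Real analyticity and positivity of the densities
for a nonlinear stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
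\maketitle

\begin{abstract}
We show that the densities of the solution to a nonlinear stochastic heat
equation are real analytic away from the zeros of the diffusion coefficient.
For space-time white noise the result is local. If the equation is well posed
in law, then all finite-dimensional distributions have analytic densities
wherever the coefficients are analytic and the diffusion coefficient does not
vanish; elsewhere the coefficients need only be continuous. For noises on
$\R^d$ with a nonhomogeneous spatial covariance we obtain analytic joint
densities at a fixed time. In both cases we assume that the coefficients are
bounded or that the solution is nonnegative. On each connected component of
the region of analyticity the density is either identically zero or strictly
positive. The proofs rest on a general criterion in which a complex
perturbation of the noise takes the place of integration by parts.
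\end{abstract}

\section{Introduction}

Our subject is the law of the solution to
\begin{equation}\label{she}
\begin{cases}
\dfrac{\partial u}{\partial t}=\dfrac12\Delta u+b(u)+\sigma(u)\dot W(t,x),
\quad t\ge0,\quad x\in\R^d,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $u_0$ is a bounded function and $\dot W$ is a Gaussian noise, white in
time, whose spatial covariance $q$ need not be homogeneous. What is known
about the density of $u(t,x)$, or of a vector of such values, falls into three
groups.

\begin{itemize}
\item[(i)] For white noise on an interval, Pardoux and Zhang \cite{PZ} proved
that $u(t,x)$ has a density when $\sigma(u_0)\not\equiv0$, and Mueller and
Nualart \cite{MN} proved that it is $C^\infty$ for smooth coefficients. Hu,
Nualart and Song \cite{HNS} studied the same question for continuous
nonhomogeneous covariances, through a Feynman-Kac formula for the Malliavin
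derivative. Necessary and sufficient conditions for a $C^\infty$ density were
found by Chen, Hu and Nualart \cite{CHN} for white noise, and by Chen and
Huang \cite{CH} for nonnegative homogeneous covariances under a reinforced
form of Dalang's condition.

\item[(ii)] For $(u(t,x_1),\dots,u(t,x_n))$, Bally and Pardoux \cite{BP}
obtained a $C^\infty$ density on $\{\sigma\ne0\}^n$ and studied its
positivity. Colored noises are treated in \cite{NQ,HHNS}. In \cite{CHN,CH} the
density is shown to be positive at the points of $\{\sigma\neq0\}^n$ that are
interior to the support. These results require globally smooth coefficients.

\item[(iii)] For H\"older coefficients, Fournier and Printems \cite{FP} proved
absolute continuity away from the zeros of $\sigma$. Smoothness under local
smoothness assumptions is known for ordinary stochastic differential
equations; see De Marco \cite{DM}.
\end{itemize}

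For a finite-dimensional diffusion much more is true. The Fokker-Planck
equation shows that the density is real analytic near every point where the
coefficients are analytic and elliptic, and that it obeys a strong maximum
principle there. The law of $u(t,x)$ solves no closed equation, and the
integration by parts used in the works above gives no adequate control of the
growth of the derivatives. To our knowledge, analyticity has not been
established for the nonlinear equation (\ref{she}). We prove that the
finite-dimensional picture does hold for it.

For space-time white noise the result is Theorem \ref{white}. Suppose that
(\ref{she}) is well posed in law, and that either the coefficients are bounded,
or they have linear growth and $u\ge0$. Let $\mathcal O$ be the set of
interior points of the state interval near which $b$ and $\sigma$ are analytic
and $\sigma\neq0$. Then, \emph{for any distinct points $(t_i,x_i)$ with
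$t_i>0$, the vector $(u(t_1,x_1),\dots,u(t_n,x_n))$ has a real analytic
density on $\mathcal O^n$, and on each component of $\mathcal O^n$ this
density is identically zero or strictly positive.} Outside $\mathcal O$ the
coefficients are only assumed to be continuous, although every value of the
solution influences $u(t,x)$ instantly. The theorem covers the KPZ equation,
the Wright-Fisher equation, and $\sigma(u)=u^\alpha$ with
$\frac12\le\alpha\le1$.

For colored noise in any dimension, Theorem \ref{colored} gives the same
conclusion at a fixed time, for coefficients that are analytic on the whole
state interval. The covariance may be nonhomogeneous, singular and of variable
sign. For one value of a nonnegative solution and a nonnegative homogeneous
covariance, Dalang's condition \cite{Da} is the only assumption on the noise.
The zeros of $\sigma$ cannot be included in either theorem (Example
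\ref{sharp}).

The method is as follows. Given a large frequency $\lambda$, choose $\delta$
so that the noise on $[t-\delta,t]$ contributes a variance of order
$1/\lambda$ to $u(t,x)$. A shift of this part of the noise moves $u(t,x)$ by
about $\eps z$, at a Girsanov cost $e^{C\eps^2\lambda}$. For imaginary $z$ it
would multiply an oscillatory integral of frequency $\lambda$ by
$e^{-c\eps\lambda}$, and exponential decay is what analyticity requires. The
obstacle is that the shifted solution need not be holomorphic in $z$ on any
deterministic disc. We therefore solve a truncated equation in a Hilbert
algebra of power series in $z$. The truncation causes an error
$e^{-c\lambda}$ with $c$ independent of $\eps$, and the two-constants theorem
carries this error from real to imaginary $z$. In the white noise case a
singular feedback keeps the perturbation inside a small space-time window, so
that it never meets the nonanalytic part of the coefficients.

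Several ingredients come from earlier work. Variation of the noise by
Girsanov's theorem goes back to Bismut \cite{Bi}, and complex changes of
variables on Wiener space were used by Malliavin and Taniguchi \cite{MT} for
oscillatory integrals. We detect analyticity with the FBI transform (see
\cite{Sj}) and a variant of Lebeau's inversion formula. The real shift in
Section 5 is of the type used for positivity in \cite{BP,CH}. The stopping
times in Lemma \ref{log} follow Mueller \cite{Mu}, and singular feedbacks
occur in the couplings of Wang \cite{Wa}.

Section 2 collects the basic estimates. The criterion is proved in Section 3,
and Section 4 controls the oscillation of the solution at small scales.
Sections 5 and 6 contain the two main theorems. We do not treat solutions of
variable sign with unbounded $\sigma$, and for colored noise we do not know
whether local analyticity of the coefficients is enough.

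\section{Preliminaries}

\subsection{The noise and the solution}

On a filtered probability space $(\Omega,\cF,(\cF_t),P)$, let $W$ be a
centered Gaussian $(\cF_t)$-noise with
\[
E[W_t(\varphi)W_s(\psi)]=(t\wedge s)\langle\varphi,\psi\rangle_\cH,\qquad
\langle\varphi,\psi\rangle_\cH=\int_{\R^{2d}}\varphi(w)\psi(w')\,q(dw,dw').
\]
Here $q$ is a nonzero, symmetric, nonnegative definite signed Radon measure,
and $\cH$ is the associated Hilbert space. Let $p_t$ be the heat kernel of
$\frac12\Delta$ and $P_t$ its semigroup. For a function $\varphi$ with values
in a Hilbert space, set
$[\varphi]^2=\int\|\varphi(w)\|\,\|\varphi(w')\|\,|q|(dw,dw')$. Define
\[
k(s)=\sup_{x,x'}\int_{\R^{2d}}p_s(x-w)p_s(x'-w')\,|q|(dw,dw'),\qquad
\Phi(\delta)=\int_0^\delta k(s)\,ds .
\]
The following condition is in force throughout.

\medskip\noindent
\textbf{(H1)} $\Phi(1)<\infty$.

\medskip\noindent
For a nonnegative homogeneous covariance this is Dalang's condition. If $\nu$
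is a probability measure, then
\begin{equation}\label{mix}
|\varphi|\le M\,P_s\nu\quad\Longrightarrow\quad[\varphi]^2\le M^2k(s).
\end{equation}
In particular $k$ is nonincreasing. Hence $\Phi(K\delta)\le K\Phi(\delta)$ for
$K\ge1$, and $\delta\le C\Phi(\delta)$ for $\delta\le1$. We sometimes need a
second condition, which holds when $k(s)\asymp s^{-\beta}$ with $0<\beta<1$,
and thus for white noise.

\medskip\noindent
\textbf{(H1a)} $\displaystyle\int_\delta^1\frac\delta s\,k(s)\,ds\le
C\Phi(\delta)$ for $0<\delta<1$.

\medskip
For predictable fields $Y,Y'$ write
\[
\cI_T(Y,Y')(s,x)=\int_T^s\!\int_{\R^d}p_{s-r}(x-w)
\{Y(r,w)W(dr,dw)+Y'(r,w)\,dw\,dr\}.
\]
A solution is a predictable field $u$ with $\sup_{s\le t,x}E|u(s,x)|^2<\infty$
for every $t$, such that $u(s,\cdot)=P_su_0+\cI_0(\sigma(u),b(u))(s,\cdot)$.
We fix a closed interval $I$ in which $u$ takes its values, and we assume one
of two growth conditions. Each comes with a weight $\varpi$.

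\medskip\noindent
\textbf{(G1)} $I\subset[0,\infty)$ and $|b(a)|+|\sigma(a)|\le L(1+a)$ on $I$.
Put $\varpi(a)=1+a$.

\smallskip\noindent
\textbf{(G2)} $|b|+|\sigma|\le L$ on $I$. Put $\varpi(a)=1$.

\medskip
The norm of $L^m(\Omega)$, $m\ge2$, is denoted by $\|\cdot\|_m$, also for
Hilbert-valued variables. Constants never depend on $m$, nor on the parameters
$\delta,\lambda,\eps$ introduced later. We often use Markov's inequality in
the form
\begin{equation}\label{markov}
\|Z\|_m\le M\quad\Longrightarrow\quad P(\|Z\|>eM)\le e^{-m}.
\end{equation}
Burkholder's inequality for continuous Hilbert-valued martingales holds with
constant $C\sqrt m$, because by \cite{KS} it reduces to the real case.

\begin{lemma}\label{kernel}
Let $T\ge0$, $\tau\le1$ and $t'\ge T+\tau$, and take all norms conditionally
on $\cF_T$. Let $\omega(s,x)=P_{s-T}f(x)$, where $f\ge0$ is
$\cF_T$-measurable. If $Y,Y'$ are Hilbert-valued and
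$\|Y\|_m,\|Y'\|_m\le M\omega$ on $[T,T+\tau]\times\R^d$, then
\begin{align*}
\Big\|\Big(\int_T^{T+\tau}[p_{t'-r}(x-\cdot)Y(r,\cdot)]^2dr\Big)^{1/2}\Big\|_m
&\le2M\sqrt{\Phi(\tau)}\,\omega(t',x),\\
\Big\|\sup_{s\le T+\tau}\Big\|\int_T^s\!\!\int p_{t'-r}(x-w)
\{YW(dr,dw)+Y'dw\,dr\}\Big\|\,\Big\|_m
&\le CM\sqrt{m\Phi(\tau)}\,\omega(t',x).
\end{align*}
In particular $\|\cI_T(Y,Y')\|_m\le CM\sqrt{m\Phi(\tau)}\,\omega$ on
$[T,T+\tau]\times\R^d$.
\end{lemma}

\begin{proof}
Take $T=0$. As in \cite{CH2}, we use the Brownian bridge identity
\[
p_{t'-r}(x-w)p_r(w-a)=p_{t'}(x-a)\,
p_{r(t'-r)/t'}\big(w-a-\tfrac r{t'}(x-a)\big).
\]
It shows that $p_{t'-r}(x-\cdot)\omega(r,\cdot)$ equals $\omega(t',x)$ times
a mixture of translates of $p_{r(t'-r)/t'}$. Since
$r(t'-r)/t'\ge\frac12\min(r,\tau-r)$, (\ref{mix}) gives
$\int_0^\tau[p_{t'-r}(x-\cdot)\omega(r,\cdot)]^2dr\le4\Phi(\tau)\omega(t',x)^2$.
Now apply the inequalities of Minkowski and Burkholder. The integral of $Y'$
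contributes at most $\tau M\omega(t',x)$.
\end{proof}

\begin{lemma}\label{short}
Let $\omega(s,x)=P_{s-T}\varpi(u(T,\cdot))(x)\ge1$. There is $c_0>0$ such
that, if $\tau\le1$, $m\Phi(\tau)\le c_0$ and $T\le s\le T+\tau$, then
conditionally on $\cF_T$
\[
\|\varpi(u(s,x))\|_m\le2\omega(s,x),\qquad
\|u(s,x)-P_{s-T}u(T,\cdot)(x)\|_m\le C\sqrt{m\Phi(\tau)}\,\omega(s,x).
\]
\end{lemma}

\begin{proof}
The second bound follows from the first and Lemma \ref{kernel}. The first is
trivial under (G2). Under (G1), $U=1+u$ solves the linear equation
$U=\omega+\cI_T(gU,g'U)$, with the bounded predictable coefficients
$g=\sigma(u)/U$ and $g'=b(u)/U$. The Picard iterates of this equation converge
to $U$ in $L^2$. By Lemma \ref{kernel} their conditional $L^m$ norms stay
below $2\omega$ if $c_0$ is small. Fatou's lemma finishes the proof.
\end{proof}

\subsection{A Hilbert algebra of power series}

Let $D$ be the open unit disc, and let $\A$ be the real Hilbert space of
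series $f(z)=\sum_{l\ge0}f_lz^l$ with real coefficients and
$\|f\|^2=9\sum(1+l)^2f_l^2<\infty$. The inequalities of Cauchy-Schwarz and
Young give $\sup_D|f|\le\|f\|$ and $\|fg\|\le\|f\|\,\|g\|$. Evaluation at a
point of $D$ is a bounded linear map, so it commutes with $\A$-valued
stochastic integrals.

Let $\varphi$ be holomorphic on the disc of center $a\in\R$ and radius $2r$,
real on its real diameter, with $|\varphi'|\le L$. Denote by $\pi_r$ the
projection of $\A$ onto its closed ball of radius $r$, and set
\begin{equation}\label{N}
N_\varphi(f;a,r)=\sum_{l\ge1}\frac{\varphi^{(l)}(a)}{l!}(\pi_rf)^l .
\end{equation}
Cauchy's estimates give $|\varphi^{(l)}(a)|\le L(l-1)!(2r)^{1-l}$. Therefore
$f\mapsto N_\varphi(f;a,r)$ is $2L$-Lipschitz on $\A$. It vanishes at $f=0$
and preserves the condition $f(0)=0$. If $\|f\|\le r$, its value at $z$ is
$\varphi(a+f(z))-\varphi(a)$.

\section{A criterion for analytic densities}

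We call a law on $\R^n$ \emph{regular at} $y^0$ if, in some neighborhood of
$y^0$, it has a real analytic density which is identically zero or strictly
positive. If this holds at every point of a connected open set, the same
alternative holds on the whole set. Let $e_1,\dots,e_n$ be the canonical basis
of $\R^n$.

\begin{theorem}\label{criterion}
Let $X$ be a random vector in $\R^n$, $y^0\in\R^n$ and $a_0\in(0,1]$. Suppose
that for each $\kappa\in(0,1)$ there are $\eta,c,\eps_0>0$ with the following
property. For every $\eps\in(0,\eps_0]$, every $j\le n$ and all large
$\lambda$, there exist an event $\cE$, a random variable
$A\in[a_0,1/a_0]$, and random holomorphic functions
$V:D\to\mathbb C^n$ and $\Theta:D\to\mathbb C$, real on $(-1,1)$ and vanishing
at $0$, such that:
\begin{itemize}
\item[(1)] On $\cE$, for all $z\in D$, \ $|V(z)-\eps Aze_j|\le\kappa\eps$ and
$|\Theta(z)|\le\kappa\eps\lambda$.
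\item[(2)] For all $z\in(-1,1)$ and all Lipschitz $g:\R^n\to\mathbb C$ with
$|g|\le1$,
\[
\big|E[g(X+V(z))e^{\Theta(z)}\one_\cE]-E[g(X)]\big|
\le(1+\mathrm{Lip}\,g)e^{-c\lambda}+\sup_{|w-y^0|\ge\eta}|g(w)| .
\]
\end{itemize}
Then the law $\mu$ of $X$ is regular at $y^0$.
\end{theorem}

\begin{proof}
\step1 We first prove exponential decay of the FBI transform. Put
\[
g(w)=\exp\Big(i\xi\cdot(w-y)-\frac\lambda2\sum_l(w_l-y_l)^2\Big),\qquad
F(y,\xi,\lambda)=E[g(X)],
\]
and take $\kappa=a_0/(16\sqrt n)$. We claim that
\begin{equation}\label{fbi}
|F(y,\xi,\lambda)|\le Ce^{-c_1\lambda}\quad\text{for }y\in\R^n,\
|y-y^0|\le\frac\eta2,\quad\frac\lambda2\le|\xi|_\infty\le2\lambda .
\end{equation}
Choose $j$ with $|\xi_j|=|\xi|_\infty$, and let
$G(z)=E[g(X+V(z))e^{\Theta(z)}\one_\cE]$. For complex $w$ we have
\[
|g(w)|\le\exp\big(-\xi\cdot\mathrm{Im}\,w+\tfrac\lambda2|\mathrm{Im}\,w|^2\big).
\]
By (1), $G$ is holomorphic and $|G|\le e^{C\eps\lambda}$ on $D$. By (2),
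$|G-F|\le C\lambda e^{-c'\lambda}$ on $(-1,1)$, where $c'=\min(c,\eta^2/8)$
does not depend on $\eps$. Let $z_0=\frac i2\,\mathrm{sign}\,\xi_j$, and let
$\theta>0$ be the harmonic measure of $(-1,1)$ in the half disc, seen from
$z_0$. The two-constants theorem yields
\[
|G(z_0)-F|\le(C\lambda e^{-c'\lambda})^\theta(2e^{C\eps\lambda})^{1-\theta}.
\]
On the other hand, on $\cE$,
\[
\xi\cdot\mathrm{Im}\,V(z_0)\ge\eps|\xi_j|\big(\tfrac12a_0-\sqrt n\,\kappa\big)
\ge\tfrac7{32}a_0\eps\lambda,\qquad
|\Theta(z_0)|\le\tfrac2{32}a_0\eps\lambda .
\]
Thus $|G(z_0)|\le\exp(-\frac5{32}a_0\eps\lambda+C\eps^2\lambda)$. Fixing
$\eps$ small enough, we obtain (\ref{fbi}).

\step2 To invert the transform, set
\[
\Psi_\lambda(w)=\prod_{l=1}^n\frac{\sin\lambda w_l}{\pi w_l}\,
e^{-\lambda w_l^2/2},\qquad\varrho_\lambda(y)=E[\Psi_\lambda(X-y)].
\]
Each $\varrho_\lambda$ is entire. The Fourier transform of $\Psi_\lambda$ is
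the convolution of $\one_{[-\lambda,\lambda]^n}$ with the centered Gaussian
density of variance $\lambda$, and it tends boundedly to $1$. Hence
$\varrho_\lambda\to\mu$ in the sense of distributions. Moreover
\[
\partial_\lambda\Psi_\lambda(w)=e^{-\frac\lambda2\sum_lw_l^2}\sum_{j=1}^n
\frac1\pi\Big(\cos\lambda w_j-\frac{w_j}2\sin\lambda w_j\Big)
\prod_{l\ne j}\frac1{2\pi}\int_{-\lambda}^\lambda e^{i\xi_lw_l}d\xi_l .
\]
So $\partial_\lambda\varrho_\lambda(y)$ is an integral over
$\{|\xi|_\infty=\lambda\}$, with bounded weights, of $F$ and of the functions
$E[(X_j-y_j)g(X)]=\lambda^{-1}(\partial_{y_j}F+i\xi_jF)$. For real $y',y''$,
\[
F(y'+iy'',\xi,\lambda)=e^{\xi\cdot y''+\lambda|y''|^2/2}
F(y',\xi+\lambda y'',\lambda).
\]
By (\ref{fbi}) and Cauchy's estimates, $\partial_\lambda\varrho_\lambda$
decays exponentially in $\lambda$, uniformly in a complex neighborhood of
$y^0$. There $\varrho_\lambda$ converges uniformly to a holomorphic function
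$\varrho$, which is the density of $\mu$ near $y^0$.

\step3 It remains to exclude that $\varrho\geq0$ vanishes at $y^0$ to a finite
order $\nu\ge1$. Suppose it does, and take $y^0=0$. Then
\begin{equation}\label{order}
\mu([-r,r]^n)\sim c_*r^{n+\nu}\quad(r\to0),\qquad c_*>0 .
\end{equation}
Fix $\beta\in(0,1)$, and use the hypothesis with $\kappa=\beta a_0/2$ and
$\eps=\eps_0$. Put $\ell=n+\nu+1$, $\lambda=(2\ell/c)\log(1/r)$, $r_j=2^jr$
and
\[
S_j=[-\beta r_j,\beta r_j]^j\times[-r_j,r_j]^{n-j},\qquad0\le j\le n .
\]
Fix $j\ge1$ and let $|z|\le2r_{j-1}/(\eps a_0)$ be real. By the Schwarz lemma,
on $\cE$ we have $|V(z)-\eps Aze_j|\le\beta r_{j-1}$ and
$|\Theta(z)|\le\kappa\eps\lambda|z|\le\log2$ for small $r$. We apply (2), at
$z$ and at $0$, to approximations of $\one_{S_j}$ and $\one_{S_{j-1}}$ with
Lipschitz constant $r^{-\ell}$. Since $\varrho$ is bounded near $0$, this gives
\begin{align*}
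\mu(S_j)&\ge\tfrac12P(X+V(z)\in S_j,\,\cE)-O(r^\ell),\\
P(X\in S_{j-1},\,\cE)&\ge\mu(S_{j-1})-O(r^\ell).
\end{align*}
On $\cE\cap\{X\in S_{j-1}\}$, the point $X+V(z)$ lies in $S_j$ as soon as
$|X_j+\eps Az|\le\beta r_{j-1}$. This happens for a proportion at least
$\beta a_0^2/2$ of the $z$ under consideration. Averaging in $z$, we get
$\mu(S_j)\ge\frac14\beta a_0^2\,\mu(S_{j-1})-O(r^\ell)$. Iterate over $j$, let
$r\to0$ and use (\ref{order}). The outcome is
$(2^n\beta)^{n+\nu}\ge(\beta a_0^2/4)^n$, which is false for small $\beta$.
\end{proof}

\section{Stochastic heat equation: Oscillation of the solution at small scales}

Fix $t>0$ and $x\in\R^d$. We need to know that, shortly before time $t$, the
solution is close to $u(t,x)$ in a parabolic neighborhood of $x$. The
exceptional probability must have exactly the order below, since any loss in
the exponent would give less than analyticity. In this section $b$ and
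$\sigma$ are only required to satisfy the growth conditions.

\begin{proposition}\label{osc}
Assume either (G1), or (G2) and (H1a). Let
\[
O_\delta=\int_{\R^d}p_{2\delta}(x-w)\,|u(t-\delta,w)-u(t,x)|\,dw .
\]
For all $R,\eta>0$ there is $c>0$ such that, for small $\delta$,
\[
P(|u(t,x)|\le R,\ O_\delta>\eta)\le e^{-c/\Phi(\delta)} .
\]
\end{proposition}

\begin{proof}
For $\tau\ge8\delta$, differentiation along a segment gives
\begin{equation}\label{gauss}
|p_{\tau-\delta}(w-a)-p_\tau(x-a)|\le C\,\frac{\sqrt\delta+|w-x|}{\sqrt\tau}
\int_0^1p_{3\tau/2}(x+\beta(w-x)-a)\,d\beta .
\end{equation}
Since $(\sqrt\delta+|v|)p_{2\delta}(v)\le C\sqrt\delta\,p_{4\delta}(v)$, it
follows that
\begin{equation}\label{gauss2}
\int p_{2\delta}(x-w)|p_{\tau-\delta}(w-a)-p_\tau(x-a)|\,dw
\le C\sqrt{\delta/\tau}\;p_{2\tau}(x-a).
\end{equation}

\step1 Assume (G2) and (H1a). In the mild formula for
$u(t-\delta,w)-u(t,x)$, split the integrals at time $t-8\delta$. The later
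parts have $L^m$ norm at most $C\sqrt{m\Phi(\delta)}$. By (\ref{gauss}) and
(\ref{mix}), the earlier parts and the initial term contribute at most
\[
C\Big(1+\frac{|w-x|}{\sqrt\delta}\Big)\Big\{\sqrt\delta
+\Big(m\int_{8\delta}^t\frac\delta\tau k(\tau)\,d\tau\Big)^{1/2}\Big\}.
\]
Thus $\|O_\delta\|_m\le C\sqrt{m\Phi(\delta)}$. Apply (\ref{markov}) with $m$
a small multiple of $1/\Phi(\delta)$.

\step2 From now on assume (G1), and put $U=1+u\ge1$. We show that there is
$R_1$, independent of $\delta$, such that for small $\delta$
\begin{equation}\label{wide}
P\big(u(t,x)\le R,\ P_{2\delta}U(t-\delta,\cdot)(x)>R_1\big)
\le e^{-c/\Phi(\delta)} .
\end{equation}
Let $\tau_j=(16^j\delta)\wedge t$ for $0\le j\le J$, where $J$ is the first
index with $\tau_J=t$. Set
\[
g_j(v)=\log P_vU(t-\tau_j,\cdot)(x)\ge0,\qquad B_j=g_j(2\tau_j).
\]
For $1\le j\le J$ we apply Lemma \ref{log} below with $\tau=\tau_j$ and
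$\ell=6^j$, once with $t'=t$ and once with $t'=t+\tau_{j-1}$. This is allowed
for small $\delta$, because $\tau_j/6^j\le16t/6^J$. As
$\Phi(\tau_j/6^j)\le(8/3)^j\Phi(\delta)$, the exceptional probabilities add up
to at most
\[
2\sum_{j\ge1}\exp\big(-c(9/4)^j/\Phi(\delta)\big)\le e^{-c'/\Phi(\delta)} .
\]
Outside these events, and when $u(t,x)\le R$,
\begin{equation}\label{rec}
g_j(\tau_j)\le\log(1+R)+6^j,\qquad
B_{j-1}\le g_j(\tau_j+\tau_{j-1})+6^j .
\end{equation}
By H\"older's inequality, $g_j(v)+\frac d2\log v$ is a convex function of
$1/v$. For $j<J$ we have
$(\tau_j+\tau_{j-1})^{-1}=\frac{15}{17}\tau_j^{-1}+\frac2{17}(2\tau_j)^{-1}$.
Together with $g_j\ge0$ this gives
$g_j(\tau_j+\tau_{j-1})\le g_j(\tau_j)+\frac18(B_j+d)$. Hence
\[
B_{j-1}\le\log(1+R)+2\cdot6^j+\tfrac18(B_j+d),\qquad1\le j<J .
\]
Also $B_{J-1}\le\log(1+\|u_0\|_\infty)+6^J$ by (\ref{rec}). Since
$\sum(6/8)^j<\infty$, iteration bounds $B_0$ independently of $J$. This proves
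(\ref{wide}).

\step3 Let $\tau=K\delta$ with $K\ge8$, and $f=U(t-\tau,\cdot)$. By
(\ref{wide}), applied at the scale $\tau$, it is enough to work on the
$\cF_{t-\tau}$-measurable event $\{P_{2\tau}f(x)\le R_1\}$. On it
(\ref{gauss2}) gives
\begin{align*}
O_\delta\le{}&\frac{CR_1}{\sqrt K}+|U(t,x)-P_\tau f(x)|\\
&+\int p_{2\delta}(x-w)|U(t-\delta,w)-P_{\tau-\delta}f(w)|\,dw .
\end{align*}
Both $P_\tau f(x)$ and $P_{\tau+\delta}f(x)$ are at most $2^{d/2}R_1$. By
Lemma \ref{short}, the last two terms therefore have conditional $L^m$ norm at
most $CR_1\sqrt{mK\Phi(\delta)}$, provided $mK\Phi(\delta)\le c_0$. Choose $K$
so that the first term is below $\eta/2$, and then use (\ref{markov}) with $m$
a small multiple of $1/\Phi(\delta)$.
\end{proof}

\begin{lemma}\label{log}
Assume (G1). For $t'\ge t$ let $M_r=P_{t'-r}U(r,\cdot)(x)$, $0\le r\le t$.
There are $c,s_0>0$, independent of $t'$, such that for $0<\tau\le t$ and
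every integer $\ell\ge1$ with $\tau/\ell\le s_0$,
\[
P\Big(\sup_{t-\tau\le r\le t}|\log M_r-\log M_{t-\tau}|>\ell\Big)
\le\exp\Big(-\frac{c\,\ell}{\Phi(\tau/\ell)}\Big).
\]
\end{lemma}

\begin{proof}
By the stochastic Fubini theorem, $M$ has a continuous version, with
\[
M_r=M_0+\int_0^r\!\!\int p_{t'-r'}(x-w)\{\sigma(u)W(dr',dw)+b(u)\,dw\,dr'\}.
\]
For deterministic $T\le t$ and small $s$, Lemmas \ref{kernel} and \ref{short}
and (\ref{markov}) give
\[
P\Big(\sup_{T\le r\le(T+s)\wedge t}|M_r-M_T|>\tfrac12M_T\,\Big|\,\cF_T\Big)
\le e^{-c/\Phi(s)} .
\]
This extends to stopping times with finitely many values. By continuity of $M$
and Fatou's lemma, it extends to all stopping times $T\le t$.

Let $T_0=t-\tau$, and let $T_{l+1}$ be the first time after $T_l$ at which
$|\log M_r-\log M_{T_l}|=1$. On the event in the statement, $T_\ell\le t$. So
at least $\ell/2$ of the first $\ell$ gaps are at most $2\tau/\ell$. Since
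$1-e^{-1}>\frac12$, successive conditioning bounds the probability of this by
$2^\ell\exp(-c\ell/(2\Phi(2\tau/\ell)))$. The claim follows if $s_0$ is small.
\end{proof}

\emph{In the rest of the paper $\delta$ and $\lambda$ are linked by}
$\Phi(\delta)=1/\lambda$, and $\omega(s,w)=P_{s-t+\delta}\varpi(u(t-\delta,\cdot))(w)$.
For $y\in I$ and $0<\eta\le1$ define
\[
\cG(t,x,y)=\{P_{2\delta}|u(t-\delta,\cdot)-y|(x)\le2\eta\}\in\cF_{t-\delta},
\qquad\gamma_x(w)=e^{|w-x|^2/\delta}.
\]

\begin{corollary}\label{good}
Under the assumptions of Proposition \ref{osc}, for some $c=c(\eta)>0$ and all
large $\lambda$,
\begin{equation}\label{bad}
P\big(|u(t,x)-y|<\eta,\ \cG(t,x,y)^c\big)\le e^{-c\lambda}.
\end{equation}
On $\cG(t,x,y)$, conditionally on $\cF_{t-\delta}$, for
$t-\frac\delta4\le s\le t+\frac\delta8$ and $m\le c_0\lambda/2$,
\begin{equation}\label{near}
\omega(s,w)\le C\gamma_x(w),\qquad
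\|u(s,w)-y\|_m\le C\big(\eta+\sqrt{m/\lambda}\big)\gamma_x(w),
\end{equation}
where $C$ does not depend on $\eta$.
\end{corollary}

\begin{proof}
The bound (\ref{bad}) is immediate from Proposition \ref{osc}. For
$\frac34\delta\le r\le\frac98\delta$ one has
$p_r(w-a)\le C\gamma_x(w)p_{2\delta}(x-a)$. Thus
$P_r|u(t-\delta,\cdot)-y|\le C\eta\gamma_x$, and (\ref{near}) follows from
Lemma \ref{short}.
\end{proof}

\section{Stochastic heat equation: Analyticity of the density for colored noise}

Fix $t>0$ and $x_1,\dots,x_n\in\R^d$. The nondegeneracy we require concerns
the matrix
\[
\Gamma_\delta=\Big(\int_0^\delta\langle p_s(x_i-\cdot),p_s(x_l-\cdot)\rangle_\cH\,ds
\Big)_{i,l\le n}.
\]

\noindent
\textbf{(H2)} There is $c>0$ such that
$\Gamma_\delta\ge c\,\Phi(\delta)\,\mathrm{Id}$ for small $\delta$.

\medskip\noindent
The next condition is the analytic counterpart of smoothness with bounded
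derivatives. When $I$ is compact, it holds for all Lipschitz coefficients that
are analytic near $I$.

\medskip\noindent
\textbf{(A)} The functions $b,\sigma$ are Lipschitz on $\R$. There are
$\rho,L>0$ such that, for every $a\in I$, they extend holomorphically from the
real diameter to the disc $\{|\zeta-a|<2\rho\varpi(a)\}$, with derivatives
bounded by $L$.

\begin{theorem}\label{colored}
Suppose that (H1), (H2) and (A) hold, together with one of the following:
\begin{itemize}
\item[(a)] (G1);
\item[(b)] (G2) and (H1a);
\item[(c)] (G2), $n=1$, $q\ge0$ and $\inf_I|\sigma|>0$.
\end{itemize}
Let $\mathcal O$ be the set of interior points of $I$ where $\sigma\ne0$. Then
the law of $X=(u(t,x_1),\dots,u(t,x_n))$ has a real analytic density on
$\mathcal O^n$. On each connected component of $\mathcal O^n$ the density is
identically zero or strictly positive.
\end{theorem}

\begin{proof}
We check the hypotheses of Theorem \ref{criterion} at a point
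$y^0=(y_1,\dots,y_n)\in\mathcal O^n$. Fix $\kappa$ and $j$. All fields live on
$[t-\delta,t]\times\R^d$, we write $\cI=\cI_{t-\delta}$, and the norms in
Steps 1--3 are conditional on $\cF_{t-\delta}$. The constants $C$ do not
depend on $\kappa$ or $\eta$.

\step1 We choose the direction of the shift. For a vector $\alpha\in\R^n$ let
\begin{gather*}
h_s=\one_{[t-\delta/4,\,t]}(s)\sum_l\alpha_lp_{t-s}(x_l-\cdot),\\
\mathcal J(Y)(s,w)=\int_{t-\delta}^s
\langle p_{s-r}(w-\cdot)Y(r,\cdot),h_r\rangle_\cH\,dr .
\end{gather*}
In cases (a) and (b) take
\[
\alpha=\sigma(y_j)^{-1}\Gamma_{\delta/4}^{-1}e_j,\qquad A=1,\qquad
\cG=\bigcap_i\cG(t,x_i,y_i).
\]
In case (c) take $\alpha=\lambda\,\mathrm{sign}\,\sigma$,
$A=\mathcal J(\sigma(u))(t,x_1)$ and $\cG=\Omega$. Then $A\in[a_0,1/a_0]$ for
a fixed $a_0>0$, by (H2) and because $q\ge0$.

In all cases (H2) gives
$\|h\|^2:=\int\|h_s\|_\cH^2ds=\alpha\cdot\Gamma_{\delta/4}\alpha\le C\lambda$.
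By the Cauchy-Schwarz inequality and Lemma \ref{kernel}, for real or
$\A$-valued $Y$,
\begin{equation}\label{J}
\|Y\|_m\le M\omega\quad\Longrightarrow\quad\|\mathcal J(Y)\|_m\le CM\omega .
\end{equation}
We claim that on $\cG$, for $m\le c_0\lambda/2$,
\begin{equation}\label{dir}
\omega(t,x_i)\le C,\qquad
\|\mathcal J(\sigma(u))(t,x_i)-A\delta_{ij}\|_m\le C\big(\eta+\sqrt{m/\lambda}\big).
\end{equation}
In case (c) there is nothing to prove. In the other cases
$\mathcal J(\sigma(y_i))(t,x_i)=\sigma(y_i)(\Gamma_{\delta/4}\alpha)_i=\delta_{ij}$,
and $p_r(x_i-w)\gamma_{x_i}(w)\le Cp_{2r}(x_i-w)$ for $r\le\delta/4$. So
(\ref{near}) and (\ref{mix}) bound the norm in (\ref{dir}) by
$C\|h\|\sqrt{\Phi(\delta)}\,(\eta+\sqrt{m/\lambda})$, as required.

\step2 We construct the holomorphic perturbation. For an $\A$-valued field $v$
and $\varphi\in\{b,\sigma\}$, write
$N_\varphi(v)=N_\varphi(v;u,\rho\varpi(u))$, as in (\ref{N}). Consider the
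equation in $\A$
\begin{equation}\label{veq}
v=\cI\big(N_\sigma(v),N_b(v)\big)+\eps z\,\mathcal J\big(\sigma(u)+N_\sigma(v)\big),
\end{equation}
where $z$ denotes the identity function and real numbers are identified with
constant series. Let $m=c_1\lambda$. If $c_1$ and $\eps$ are small, Lemma
\ref{kernel} and (\ref{J}) show that the right side is a contraction for the
norm $\sup_{s,w}\|v\|_m/\omega$. By Lemma \ref{short},
$\|\sigma(u)\|_m\le C\omega$. Picard iteration thus gives a predictable
solution, which vanishes at $z=0$ and satisfies
\begin{equation}\label{vb}
\|v\|_m\le C\eps\omega,\qquad
\|v-\eps z\mathcal J(\sigma(u))\|_m\le C\eps(\sqrt{c_1}+\eps)\,\omega .
\end{equation}
Define
\[
V(z)=\big(v(t,x_i;z)\big)_{i\le n},\qquad
\Theta(z)=-\eps zW(h)-\tfrac12\eps^2z^2\|h\|^2 ,
\]
and let $\cE$ be the part of $\cG$ on which condition (1) of Theorem
\ref{criterion} holds. The variable $W(h)$ is centered Gaussian with variance
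at most $C\lambda$. Choose $\eta$, $c_1$ and $\eps_0$ small in terms of
$\kappa$. Then (\ref{dir}), (\ref{vb}) and (\ref{markov}) give, for
$\eps\le\eps_0$,
\begin{equation}\label{GE}
P(\cG\setminus\cE)\le Ce^{-c_2\lambda},
\end{equation}
with $c_2>0$ independent of $\eps$.

\step3 For real $z\in(-1,1)$, let $u^z$ be the solution driven by the noise
shifted by $\eps zh$. It equals $u$ up to time $t-\delta$, and its mild
equation has the additional term $\eps z\mathcal J(\sigma(u^z))$. The
contraction argument of Step 2 shows that $\|u^z-u\|_2\le C\omega$. The error
$\chi=u^z-u-v(z)$ satisfies
\[
\chi=\cI(\Delta_\sigma,\Delta_b)+\eps z\mathcal J(\Delta_\sigma),\qquad
\Delta_\varphi=\varphi(u^z)-\varphi(u)-N_\varphi(v)(z).
\]
By the properties of (\ref{N}),
\[
|\Delta_\varphi|\le C|\chi|+C\|v\|\,\one_{\{\|v\|>\rho\varpi(u)\}} .
\]
The last event implies $\|v\|>\rho\omega/2$ or $\varpi(u)<\omega/2$. For small
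$\eps_0$ and $c_1$, each of these has conditional probability at most
$e^{-m}$, by (\ref{vb}) and Lemma \ref{short}. Thus
$\|\Delta_\varphi\|_2\le C\|\chi\|_2+Ce^{-m/4}\omega$. We insert this in Lemma
\ref{kernel} and (\ref{J}), and absorb the term in $\chi$. The result is
\begin{equation}\label{err}
\|\chi\|_2\le Ce^{-c_1\lambda/4}\,\omega .
\end{equation}

\step4 Let $X^z=(u^z(t,x_i))_{i\le n}$. The shift does not affect $\cG$, so
the Cameron-Martin theorem gives
$E[g(X^z)e^{\Theta(z)}\one_\cG]=E[g(X)\one_\cG]$. Moreover
$E[e^{2\Theta(z)}]\le e^{C\eps^2\lambda}$. By the Cauchy-Schwarz inequality,
(\ref{GE}), (\ref{err}) and the bound on $\omega$ in (\ref{dir}),
\[
\big|E[g(X+V(z))e^{\Theta(z)}\one_\cE]-E[g(X)\one_\cG]\big|
\le Ce^{C\eps^2\lambda}\big(e^{-c_2\lambda/2}+e^{-c_1\lambda/4}\,\mathrm{Lip}\,g\big).
\]
Finally, (\ref{bad}) gives
\begin{equation}\label{off}
|E[g(X)\one_{\cG^c}]|\le ne^{-c\lambda}+\sup_{|w-y^0|\ge\eta}|g(w)| .
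\end{equation}
After decreasing $\eps_0$, we obtain condition (2) of Theorem \ref{criterion}.
\end{proof}

\begin{example}
\rm If $q$ is nonnegative and homogeneous and $n=1$, then
$\Gamma_\delta=\Phi(\delta)$, so (H2) is automatic under Dalang's condition.

For the Riesz kernel $|x-y|^{-\beta}$ with $0<\beta<2\wedge d$, we have
$k(s)=cs^{-\beta/2}$. At distinct points the off-diagonal entries of
$\Gamma_\delta$ are $O(\delta)$. Hence (H1), (H1a) and (H2) hold for all $n$.

If $q$ has a bounded continuous density $q(x,y)$, then
$\Phi(\delta)\asymp\delta$ and $\Gamma_\delta/\delta\to(q(x_i,x_l))_{i,l}$. In
this case (H2) says that the limit matrix is invertible.

As for the coefficients, $\sigma(a)=a$ and $\sigma(a)=\tanh a$ are admissible
in case (a), $\sigma(a)=\sin a$ in case (b), and $\sigma(a)=2+\sin a$ in case
(c).
\end{example}

\begin{example}\label{sharp}
\rm The zeros of $\sigma$ have to be excluded. Take white noise, $b=0$,
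$\sigma(a)=a$ and $u_0=1$. The law of $u(t,x)$ vanishes on $(-\infty,0)$ and
is analytic on $(0,\infty)$. If it were analytic near $0$, it would be the
zero measure.

Some nondegeneracy at the points of observation is also necessary. Let $d=1$,
$b=0$, $\sigma=1$ and $u_0=0$, and let the noise be odd in $x$. Then
$u(t,0)=0$. The covariance $\delta_0(x-y)-\delta_0(x+y)$ is of this kind, and
it satisfies all the assumptions of case (b) except (H2). The covariance
$\sin x\sin y$ is also of this kind. It shows that Theorem 5.1 of the arXiv
version of \cite{HNS}, where nondegeneracy is imposed at one arbitrary point,
needs an additional hypothesis.
\end{example}

\section{Stochastic heat equation: Local analyticity for white noise}

Now $d=1$ and $\dot W$ is space-time white noise. Then
$\Phi(\delta)=\sqrt{\delta/\pi}$, so (H1a) holds and $\delta=\pi/\lambda^2$.
The coefficients are only continuous on $I$, and solutions are understood in
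the probabilistically weak sense. Let $\mathcal C$ be one of Shiga's spaces
\cite{Sh94}. These are the space $C_{\rm tem}$ of continuous $f$ with
$\sup_xe^{a|x|}|f(x)|<\infty$ for all $a<0$, and the space $C_{\rm rap}$ where
this holds for all real $a$. We assume well-posedness in law.

\medskip\noindent
\textbf{(U)} For every $I$-valued $f\in\mathcal C$ there is an $I$-valued weak
solution starting from $f$, with continuous paths in $\mathcal C$. Its law is
unique and depends measurably on $f$.

\medskip\noindent
When the initial function is bounded, the second moments of this solution are
bounded in $x$, locally uniformly in time, by the usual localization and
Gronwall argument. So Sections 2 and 4 apply to it.

\begin{theorem}\label{white}
Suppose that (U) holds, together with (G1) or (G2), and let
$u_0\in\mathcal C$ be bounded and $I$-valued. Let $\mathcal O$ be the set of
interior points $a$ of $I$ such that $b$ and $\sigma$ are real analytic near
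$a$ and $\sigma(a)\ne0$. Then, for any distinct points
$(t_1,x_1),\dots,(t_n,x_n)$ of $(0,\infty)\times\R$, the law of
\[
X=(u(t_1,x_1),\dots,u(t_n,x_n))
\]
has a real analytic density on $\mathcal O^n$. On each connected component of
$\mathcal O^n$ the density is identically zero or strictly positive.
\end{theorem}

\begin{proof}
We apply Theorem \ref{criterion} at $y^0\in\mathcal O^n$, with $A=a_0=1$. Fix
$\kappa$ and $j$, write $(t,x,y)=(t_j,x_j,y^0_j)$, and let $\cG=\cG(t,x,y)$.
Choose $\rho>0$ so that $[y-5\rho,y+5\rho]\subset I$ and $b$, $\sigma$,
$1/\sigma$ are holomorphic on the disc $\{|\zeta-y|<5\rho\}$. As before, the
constants $C$ do not depend on $\kappa$ or $\eta$.

\step1 We introduce a window and a killed heat kernel. Put
\[
\psi(s,w)=\Big(1-\frac{64(s-t)^2}{\delta^2}-\frac{(w-x)^2}\delta\Big)_+,
\qquad Q=\{\psi>0\},
\]
and $K=100/(\delta\psi^2)$ on $Q$. For large $\lambda$ the other points
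$(t_i,x_i)$ lie outside $\overline Q$. Let $p^K(r,w';s,w)$, $r<s$, be the
transition density of Brownian motion started at $w'$ at time $r$, killed at
rate $K$ and upon leaving $Q$. It vanishes unless both points are in $Q$, and
$p^K\le p_{s-r}(w-w')$.

On $Q$ we have $|\partial_s\psi|\le16/\delta$, $|\partial_w\psi|^2\le4/\delta$
and $\partial_w^2\psi=-2/\delta$. Therefore
$(\partial_s-\frac12\partial_w^2+K)\psi^4\ge0$. It\^o's formula for a Brownian
motion run backward from $(s,w)$ gives
\begin{equation}\label{super}
\int p^K(r,w';s,w)\,\psi(r,w')^4\,dw'\le\psi(s,w)^4 .
\end{equation}
By the Cauchy-Schwarz inequality, the same holds with $\psi^2$ in place of
$\psi^4$.

For a Brownian motion $B$, the drift and the quadratic variation of
$\log\psi(r,B_r)$ have rates bounded by $CK(r,B_r)$. So $\int K(r,B_r)dr$
diverges when $B$ reaches $\partial Q$, and the process is always killed
strictly inside $Q$. Decomposing at the killing time, we find for
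$(r,w')\in Q$ and $(s,w)\notin\partial Q$
\begin{multline}\label{duh}
p_{s-r}(w-w')=p^K(r,w';s,w)\\
+\int_r^s\!\!\int p_{s-r'}(w-a)K(r',a)\,p^K(r,w';r',a)\,da\,dr' .
\end{multline}

\step2 We build a perturbation supported in $\overline Q$. Let $\bar u$ be the
projection of $u$ onto $[y-\rho,y+\rho]$, and write
$N_\varphi(v)=N_\varphi(v;\bar u,\rho)$. Consider the equation in $\A$
\begin{gather*}
v=\eps z\psi^2+R,\\
R(s,w)=\int_0^s\!\!\int p^K(r,w';s,w)
\{N_\sigma(v)W(dr,dw')+N_b(v)\,dw'dr\}.
\end{gather*}
We use $(p^K)^2\le(2\pi(s-r))^{-1/2}p^K$ and (\ref{super}). They show that if
$\|Y\|_m,\|Y'\|_m\le M\psi^2$, then the $p^K$-integral of
$YW(dr,dw')+Y'dw'dr$ has $L^m$ norm at most $CM\sqrt{m/\lambda}\,\psi^2$. Take
$m=c_1\lambda$ with $c_1$ small. Picard iteration then gives a solution, which
vanishes at $z=0$ and satisfies
\begin{equation}\label{Rb}
\|v\|_m\le C\eps\psi^2,\qquad\|R\|_m\le C\eps\sqrt{c_1}\,\psi^2 .
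\end{equation}
Define the feedback
\[
S=\one_Q\big\{\eps z(\partial_s-\tfrac12\partial_w^2)\psi^2-KR\big\}.
\]
The function $\psi^2$ is $C^{1,1}$, and $K\psi^2=100/\delta$ on $Q$. Hence
$\|S\|_m\le C\eps/\delta$. By (\ref{duh}) and the stochastic Fubini theorem,
which applies because $K\psi^2$ is bounded,
\begin{equation}\label{free}
v=\cI_0\big(N_\sigma(v),\,N_b(v)+S\big)
\end{equation}
off $\partial Q$, in particular outside the window. We replace $v$ by the
continuous version of the right side. It vanishes outside $Q$, and (\ref{Rb})
still holds. Finally set
\[
h=S\cdot\big(\sigma(\bar u)^{-1}+N_{1/\sigma}(v)\big)\in\A .
\]
The area of $Q$ is at most $\delta^{3/2}$, so
\begin{equation}\label{cost}
\Big\|\iint\|h\|^2\,dw\,ds\Big\|_{m/2}\le C\eps^2\delta^{-1/2}\le C\eps^2\lambda .
\end{equation}

\step3 We stop before any truncation becomes active. Apply Lemma \ref{sup}
below to $v$, using (\ref{free}). Apply it also to $u-y$, on $\cG$ and
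conditionally on $\cF_{t-\delta}$, using (\ref{near}). This gives
\begin{equation}\label{sups}
\big\|\sup_{\overline Q}\|v\|\big\|_m\le C\eps,\qquad
\big\|\one_\cG\sup_{\overline Q}|u-y|\big\|_m\le C(\eta+\sqrt{c_1}).
\end{equation}
On $\cG^c$ let $T=t-\delta/8$. On $\cG$ let $T$ be the first time $s$ at which
one of the following occurs, with $T=\infty$ if none does:
\begin{itemize}
\item $|u(s,w)-y|\ge\rho$ or $\|v(s,w)\|\ge\rho$ for some $w$ with
$(s,w)\in\overline Q$;
\item $\int_0^s\!\int\|h\|^2dw\,dr\ge C_2\eps^2\lambda$.
\end{itemize}
Here $C_2$ is $e$ times the last constant in (\ref{cost}). Define
\[
V(z)=v(t,x;z)\,e_j,\qquad
\Theta=-\int_0^T\!\!\int h\,W(ds,dw)-\frac12\int_0^T\!\!\int h^2\,dw\,ds\in\A .
\]
Both vanish at $z=0$, and $\|\Theta\|_m\le C\eps\lambda(\sqrt{c_1}+\eps)$. Let
\[
\cE=\{T=\infty\}\cap\{\|R(t,x)\|\le\kappa\eps\}\cap
\{\|\Theta\|\le\kappa\eps\lambda\}\subset\cG .
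\]
Since $\psi(t,x)=1$, condition (1) of Theorem \ref{criterion} holds. Choose
$\eta,c_1,\eps_0$ small in terms of $\kappa$ and $\rho$. Then (\ref{Rb}),
(\ref{cost}), (\ref{sups}) and (\ref{markov}) give, for $\eps\le\eps_0$,
\begin{equation}\label{GE2}
P(\cG\setminus\cE)\le Ce^{-c_1\lambda/2}.
\end{equation}

\step4 Fix a real $z\in(-1,1)$. By the definition of $T$, the measure
$\tilde P=e^{\Theta(z)}P$ is a probability and
$E[e^{2\Theta(z)}]\le e^{C_2\eps^2\lambda}$. Under $\tilde P$,
\[
\tilde W(ds,dw)=W(ds,dw)+\one_{\{s\le T\}}h(s,w;z)\,dw\,ds
\]
is a white noise. Let $\tilde u=u+v(z)$. Before time $T$, and inside $Q$, we
have $\bar u=u$ and $\|v\|\le\rho$. Consequently
\[
\sigma(u)+N_\sigma(v)(z)=\sigma(\tilde u),\quad
b(u)+N_b(v)(z)=b(\tilde u),\quad S(z)=\sigma(\tilde u)h(z).
\]
Outside $Q$ the same identities are trivial, because $v$, $S$ and $h$ vanish.
Adding (\ref{free}) to the equation for $u$, we see that up to time $T$ the
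field $\tilde u$ solves (\ref{she}) with noise $\tilde W$. On this time
interval it is $I$-valued and continuous in $\mathcal C$.

On $\{T<\infty\}$, continue it after $T$ with the law given by (U) for the
initial function $\tilde u(T,\cdot)$. This is the standard concatenation of
solutions to a martingale problem (see \cite[Section 4.6]{EK}). On an
extension of $(\Omega,\tilde P)$ we obtain a solution $u^*$ starting from
$u_0$. By (U) it has the law of $u$.

Let $X^*=(u^*(t_i,x_i))_{i\le n}$. On $\cE$ we have $X^*=X+V(z)$. The event
$\cG$ is determined by $u(t-\delta,\cdot)=u^*(t-\delta,\cdot)$, so
$\tilde E[g(X^*)\one_\cG]=E[g(X)\one_\cG]$. Hence, by (\ref{GE2}),
\[
\big|E[g(X+V(z))e^{\Theta(z)}\one_\cE]-E[g(X)\one_\cG]\big|
\le\tilde P(\cG\setminus\cE)\le Ce^{C_2\eps^2\lambda-c_1\lambda/4}.
\]
The bound (\ref{off}) holds again by (\ref{bad}). After decreasing $\eps_0$,
we obtain condition (2) of Theorem \ref{criterion}.
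\end{proof}

\begin{lemma}\label{sup}
Let $t_*=t-\delta/4$ and $m\ge12$. Suppose that a continuous Hilbert-valued
field satisfies $v(s,\cdot)=P_{s-t_*}v_*+\cI_{t_*}(Y,Y')(s,\cdot)$ for
$t_*\le s\le t+\delta/8$, with
\[
\|v_*(w)\|_m+\sqrt{m/\lambda}\,\|Y(s,w)\|_m+\delta\|Y'(s,w)\|_m\le M\gamma_x(w).
\]
Then $\|\sup_{\overline Q}\|v\|\|_m\le CM$.
\end{lemma}

\begin{proof}
Translate $(t,x)$ to the origin and rescale time by $\delta$ and space by
$\sqrt\delta$. This multiplies $Y$ by $\delta^{1/4}\asymp\lambda^{-1/2}$ and
$Y'$ by $\delta$. The window becomes a fixed set and the weight becomes
$e^{w^2}$. The heat kernels involved have variance at most $\frac38<\frac12$,
so they absorb the weight, and the one acting on $v_*$ has variance at least
$\frac18$. The usual estimates for increments of the heat kernel and
Burkholder's inequality give, on $[-\frac18,\frac18]\times[-1,1]$,
\[
\|v(s,w)\|_m\le CM,\qquad
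\|v(s,w)-v(s',w')\|_m\le CM(|s-s'|^{1/4}+|w-w'|^{1/2}).
\]
Kolmogorov's chaining argument, whose constant is bounded for $m\ge12$, gives
the result.
\end{proof}

\begin{example}
\rm Condition (U) holds for Lipschitz coefficients \cite{Sh94}. Take $b=0$,
$\sigma(a)=a$, and a bounded continuous $u_0\ge0$ that is not identically
zero. Then $u>0$ at positive times \cite{Mu}, and $\log u$ is the Hopf-Cole
solution of the KPZ equation. By Theorem \ref{white}, all its
finite-dimensional distributions at positive times have real analytic and
strictly positive densities on $\R^n$.

With $b=0$, well-posedness in law is also known in two non-Lipschitz cases.
The first is the Wright-Fisher coefficient $\sigma(a)=\sqrt{a(1-a)}$ on
$I=[0,1]$ \cite{Sh88}, where $\mathcal O=(0,1)$. The second is
$\sigma(a)=a^\alpha$ on $I=[0,\infty)$ with $\mathcal C=C_{\rm rap}$, where
$\mathcal O=(0,\infty)$. Here $\alpha=\frac12$ is super-Brownian motion, and
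$\frac12<\alpha<1$ is due to Mytnik \cite{My}. Further uniqueness theorems for
non-Lipschitz coefficients appear in the preprints \cite{Han,HXZ}.
\end{example}

\end{document}
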